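# Random assignment, concentration and large deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the tail behaviour of the optimal cost $C_n$ of the $n\times n$ assignment problem with independent standard exponential costs. The cost is shown to satisfy a Bernstein inequality with variance factor $7/n$ and scale parameter $1/n$. The first is of optimal order and the second cannot be improved. As a consequence, the logarithmic factors in Talagrand's 1995 bound for uniform costs can be removed. We also establish a large deviation principle for $C_n$ and a Berry–Esseen bound of order $n^{-1/2}$. These results rest on an exact Rényi-type representation of $C_n$ by $2n$ independent exponential random variables, which is analysed in the way Boucheron and Thomas analysed the Hill estimator.

## 1. Introduction

The random assignment problem asks how cheaply $n$ jobs can be shared among $n$ machines, one job per machine, when the costs are random. In its standard form, the costs $c_{ij}$ are independent standard exponential random variables, and the quantity of interest is
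$$
C_n=\min_{\pi}\sum_{i=1}^n c_{i\pi(i)},
$$
where $\pi$ ranges over the permutations of $\{1,\dots,n\}$.

The typical behaviour of $C_n$ is well understood. Mézard and Parisi (1985) predicted that $\mathbb EC_n$ tends to $\zeta(2)=\pi^2/6$, and Aldous (2001) proved it. Parisi's formula $\mathbb EC_n=\sum_{k\le n}k^{-2}$ was established by Linusson and Wästlund (2004) and by Nair, Prabhakar and Sharma (2005). Wästlund (2005) computed the variance, which is equivalent to $(4\zeta(2)-4\zeta(3))/n$. Mordant (2026) recently proved the central limit theorem.

Less is known about the tails. The assignment problem was one of the original applications of concentration of measure in product spaces. Talagrand (1995, Section 10) obtained, for uniform costs, a tail bound at the scale $(\ln n)^2/(\sqrt n\ln\ln n)$. The variance formula suggests that the truth is
$$
\mathbb P\{|C_n-\mathbb EC_n|\ge t\}\le 2\exp\big(-c\,n\min(t^2,t)\big),
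$$
but neither that formula nor the central limit theorem controls exponentially rare events. A further question is whether these probabilities have an exact exponential rate. For the closely related matching problem on the complete graph, such a rate was predicted by Malatesta, Parisi and Sicuro (2019) using the replica and cavity methods. To our knowledge, both questions have remained open. This paper settles them for the assignment problem.

Our approach comes from Extreme Value Theory. Boucheron and Thomas (2015) obtained concentration inequalities of the right order for the Hill estimator by changing coordinates. They used Rényi's representation to write the estimator as a function of independent exponential spacings, bounded its partial derivatives, and applied concentration for the exponential distribution after a suitable conditioning.

The optimal cost is already a function of independent exponential variables, but these coordinates are of little use: the squared norm of its gradient is $n$, while its variance is of order $1/n$. The useful coordinates are the spacings of the ordered *dual variables*. After a time change, the dual variables become the birth and death times of $n$ independent individuals. The cost then has slope at most $1/n$ in each rescaled spacing between births.

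Section 2 states this representation and relates it to earlier work. The concentration inequality (Theorem 3.1), the large deviation principle (Theorem 3.4) and the Berry–Esseen bound (Theorem 3.6) are stated in Section 3 and proved in Section 4. Section 5 checks the representation on small matrices.

## 2. Background, notations and tools

Throughout, $m_n=\sum_{k\le n}k^{-2}$, $\sigma^2=4\zeta(2)-4\zeta(3)\approx1.77$ and $0/0=0$. The letter $K$ denotes absolute constants whose value may change from line to line.

### 2.1. The optimal cost as a smooth function of exponential spacings

Let $Q$ be the distribution of a pair $(B,D)$ such that $B$ and $D-B$ are independent standard exponential variables. Let $(B_i,D_i)_{i\le n}$ be a sample from $Q$. We say that individual $i$ is born at time $B_i$ and dies at time $D_i$. The numbers of individuals born by time $s$ and alive at time $s$ are
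$$
X(s)=\#\{i:B_i\le s\},\qquad H(s)=\#\{i:B_i\le s<D_i\}.
$$
Define
$$
Z_n=\int_0^\infty\frac{H(s)}{X(s)}\,\mathrm ds. \tag{2.1}
$$

**Proposition 2.2.** *For every $n\ge1$, the optimal cost $C_n$ is distributed as $Z_n$.*

We use three descriptions of $Z_n$.

First, given $X(s)$, the variable $H(s)$ is binomial with success probability $g(s)=s/(e^s-1)$. Parisi's formula follows at once:
$$
\mathbb EZ_n=\int_0^\infty g(s)(1-e^{-ns})\,\mathrm ds=\sum_{k=1}^n\int_0^\infty se^{-ks}\,\mathrm ds=m_n .
$$

Second, $(X,H)$ is a Markov chain that makes $2n$ jumps. It moves from $(x,h)$ to $(x+1,h+1)$ at rate $n-x$, and to $(x,h-1)$ at rate $h$. Since $x(n-x+h)-nh=(n-x)(x-h)\ge0$, we have
$$
\frac{h}{x(n-x+h)}\le\frac1n . \tag{2.3}
$$
The contributions of the successive sojourns to $nZ_n$ are therefore bounded by independent standard exponential variables.

Third, let $B_{(1)}<\dots<B_{(n)}$ be the ordered birth times. Put $E_j=(n-j)(B_{(j+1)}-B_{(j)})$ for $1\le j<n$, and let $E_i'$ be the lifetime of the $i$th individual to be born. By Rényi's representation, all these variables are independent and standard exponential. We have $Z_n=\sum_{i\le n}Y_i$, where
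$$
Y_i=\int_{B_{(i)}}^{B_{(i)}+E_i'}\frac{\mathrm ds}{X(s)}
=\min_{i\le l\le n}\Big\{\frac{E_i'}{l}+\sum_{j=i}^{l-1}\Big(\frac1j-\frac1l\Big)\frac{E_j}{n-j}\Big\}. \tag{2.4}
$$
The second equality holds because the integral is a concave, piecewise affine function of $E_i'$, and hence the minimum of its affine pieces.

### 2.2. Dual variables and exact formulae

Several ingredients of Proposition 2.2 come from earlier work.

Conditioning on an optimal basis and using the lack of memory of the other costs goes back to Karp (1987) and to Dyer, Frieze and McDiarmid (1986). Nair, Prabhakar and Sharma (2005) found independent exponential spacings between the optimal costs of the matrices obtained by deleting one column. These spacings correspond to our births.

The closest work is that of Mordant (2026). As we understand it, his proof also passes to dual variables and integrates out the remaining costs. It reaches a reference distribution with exponential spacings and conditionally independent rows, up to a spanning-tree factor that is asymptotically negligible. We make no claim to that change of variables. Rare events, however, require an identity without any error term.

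We obtain such an identity by adding a column of vanishing rate, a device we take from Wästlund (2009); see also Buck, Chan and Robbins (2002). The optimal bases are then trees of the kind used by Balinski (1985), and they can be counted exactly by an argument of Pitman (1999).

In another direction, Wästlund (2026) showed that the moment generating function of $C_n$ is rational and can be computed efficiently. His conjecture on its complex zeros is neither used nor proved here.

### 2.3. Lower bounds

A centred random variable $W$ is *sub-gamma on the right tail* with variance factor $v$ and scale parameter $c$ if
$$
\ln\mathbb Ee^{\lambda W}\le \frac{v\lambda^2}{2(1-c\lambda)}\qquad\text{for }0<\lambda<1/c .
$$
In that case $\mathbb P\{W>\sqrt{2vt}+ct\}\le e^{-t}$ for all $t>0$ (Boucheron, Lugosi and Massart, 2013, Section 2.4).

For $W=C_n-m_n$, any such bound must have $v\ge\operatorname{Var}C_n\sim\sigma^2/n$. It must also have $c\ge1/n$. Indeed, $C_n\ge\min_jc_{1j}$, which is exponential with rate $n$, so that $\mathbb Ee^{nC_n}=\infty$.

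### 2.4. Concentration for products of exponential distributions

Functions of independent exponential variables with bounded partial derivatives are sub-gamma (Talagrand, 1991; Bobkov and Ledoux, 1997). This is the inequality that Boucheron and Thomas apply to Rényi's spacings. Our functions are also monotone, and in that case the inequality has a short proof with sharp constants.

Let $\varphi(\theta)=-\theta-\ln(1-\theta)$. Then $\varphi(\theta)\le\theta^2/(2(1-\theta))$ for $0\le\theta<1$, and $\varphi(\theta)\le\theta^2/2$ for $\theta\le0$.

**Proposition 2.5.** *Let $\theta<1$ and $W=f(E_1,\dots,E_N)$, where the $E_j$ are independent standard exponential variables. Assume that increasing any one argument by $a>0$ changes $f$ by an amount between $0$ and $\theta a$. Then*
$$
\ln\mathbb Ee^W\le\mathbb EW+N\varphi(\theta).
$$

*Proof.* Let $S=\sum_jE_j$. The variables $W$ and $\theta S-W$ are monotone in each coordinate, in the same direction. By the inequalities of Harris and Jensen,
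$$
(1-\theta)^{-N}=\mathbb Ee^{\theta S}\ge\mathbb Ee^W\,\mathbb Ee^{\theta S-W}\ge e^{\theta N-\mathbb EW}\,\mathbb Ee^W .\qquad\square
$$

### 2.5. Gaussian approximation of nonlinear statistics

The next bound follows from Theorem 2.1 of Chen and Shao (2007).

**Proposition 2.6.** *Let $V_1,\dots,V_n$ be independent. Let $W=\sum_iW_i$, where $W_i$ is a centred function of $V_i$ and $\mathbb EW^2=1$. Let $\Delta$ be a function of all the $V_j$, and let $\Delta_i$ be a function of $(V_j)_{j\ne i}$. Then the Kolmogorov distance between the distribution of $W+\Delta$ and $\mathcal N(0,1)$ is at most*
$$
K\sum_i\mathbb E|W_i|^3+\mathbb E|W\Delta|+\sum_i\mathbb E|W_i(\Delta-\Delta_i)| .
$$

## 3. Main results

### 3.1. Concentration inequalities for the optimal cost

**Theorem 3.1.** *For every $n\ge1$ and every $\lambda<n$,*
$$
\ln\mathbb Ee^{\lambda(C_n-m_n)}\le\frac{7\lambda^2}{2n\,(1-\lambda_+/n)} .
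$$
*In particular, for all $t>0$,*
$$
\mathbb P\Big\{C_n>m_n+\sqrt{\frac{14t}n}+\frac tn\Big\}\le e^{-t},
\qquad
\mathbb P\Big\{C_n<m_n-\sqrt{\frac{14t}n}\Big\}\le e^{-t}.
$$

**Remark 3.2.** By Section 2.3, the scale parameter is the best possible, and the variance factor is asymptotically within a factor $4$ of the best possible.

The quantile transform carries the theorem over to the setting of Talagrand (1995).

**Corollary 3.3.** *Let $\widetilde C_n$ be the optimal cost when the entries are independent and uniform on $[0,1]$. For $n\ge2$ and $t>0$,*
$$
\mathbb P\Big\{|\widetilde C_n-m_n|>\sqrt{\frac{14t}n}+\frac{t+120\ln^2n}{n}\Big\}\le3e^{-t}.
$$

The logarithm now appears only in an additive term, which is negligible compared with $n^{-1/2}$.

### 3.2. Large deviations

Let $\mathcal M$ be the set of distributions of pairs $(B,D)$ with $0\le B\le D<\infty$, endowed with the weak topology. For $\mu\in\mathcal M$, let $\mathcal K(\mu)$ be the relative entropy of $\mu$ with respect to $Q$. Define
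$$
\Phi(\mu)=\int_0^\infty\frac{\mu\{B\le s<D\}}{\mu\{B\le s\}}\,\mathrm ds,
\qquad
I(z)=\inf\{\mathcal K(\mu):\Phi(\mu)=z\}.
$$

**Theorem 3.4.** *The sequence $(C_n)$ satisfies the large deviation principle with speed $n$ and good rate function $I$. The function $I$ is finite exactly on $(0,\infty)$ and vanishes only at $\zeta(2)$. It is non-increasing to the left of $\zeta(2)$ and non-decreasing to the right. Moreover, for every $\theta<1$,*
$$
\lim_{n\to\infty}\frac1n\ln\mathbb Ee^{\theta nC_n}=\sup_{\mu:\ \mathcal K(\mu)<\infty}\{\theta\Phi(\mu)-\mathcal K(\mu)\}.
$$

**Remark 3.5.** The contraction principle does not apply, because $\Phi$ is not continuous. A single individual can change $Z_n$ by a constant, either by living very long or by being born well before all the others. Both events have probability $e^{-O(n)}$, so they cannot be discarded. The proof shows that they do not lower the rate. We have no closed form for $I$.

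### 3.3. Gaussian approximation

The representation also gives a rate in the central limit theorem.

**Theorem 3.6.** *Let $N$ be a standard Gaussian variable. For every $n\ge1$,*
$$
\sup_{z\in\mathbb R}\Big|\mathbb P\big\{\sqrt n\,(C_n-\zeta(2))\le\sigma z\big\}-\mathbb P\{N\le z\}\Big|\le\frac K{\sqrt n}.
$$

## 4. Proofs

### 4.1. Proof of Proposition 2.2

Fix $r>0$. Add to the matrix a column, labelled $0$, of independent exponential entries with rate $r$. Column $j$ then has rate $w_j$, where $w_0=r$ and $w_j=1$ for $j\ge1$. Let $L_j$ be the optimal cost of the square matrix obtained by deleting column $j$, so that $L_0=C_n$.

By a *tree* we mean a sequence $\mathcal T=(e_1,\dots,e_n)$ of pairs that form a spanning tree of $\{0,\dots,n\}$. Thus columns are vertices and rows are edges. The $2n$ incidences $(i,j)$ with $j\in e_i$ form a spanning tree of the complete bipartite graph on rows and columns. Hence the equations
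$$
v_0=0,\qquad u_i-v_j=c_{ij}\quad(j\in e_i)
$$
determine $(u,v)\in\mathbb R^{2n}$ from these $2n$ costs. The map is linear, and its determinant is $\pm1$, as is seen by solving outwards from column $0$. We call $\mathcal T$ *admissible* if $u_i-v_j\le c_{ij}$ for all $i$ and $j$.

**Step 1: almost surely, exactly one tree is admissible.** Almost surely, no cycle of the bipartite graph has a vanishing alternating sum of costs. For any $(u,v)$, the *tight* pairs, those with $u_i-v_j=c_{ij}$, then form a forest.

To prove existence, maximise $\sum_{i,j}(u_i-v_j)$ subject to $v_0=0$ and $u_i-v_j\le c_{ij}$ for all $i,j$. The feasible set is non-empty and contains no line, and the objective is bounded above. So the maximum is attained at an extreme point. There, at least $2n$ pairs are tight, and they must form a spanning tree of the bipartite graph.

By linear programming duality, the tight pairs carry non-negative weights with row sums $n+1$ and column sums $n$. No weight exceeds $n$, so every row lies in at least two tight pairs. As there are $2n$ tight pairs, every row lies in exactly two. This gives an admissible tree.

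To prove uniqueness, let $\mathcal T$ be admissible. Root it at $j$ and assign each row $i$ to the endpoint of $e_i$ that is farther from the root. This assignment avoids column $j$ and uses only tight pairs, so it is optimal among those avoiding $j$. Therefore
$$
L_j=\sum_iu_i-\sum_{k\ne j}v_k . \tag{4.1}
$$
It follows that $v_j=L_j-L_0$ and $u_i=\min_j(c_{ij}+v_j)$. The matrix thus determines $(u,v)$, then the tight pairs, and then $\mathcal T$.

**Step 2: the density of the dual variables.** For each tree, change variables from its $2n$ costs to $(u,v)$ and integrate out the other costs. Summing over trees, we find that $(u,v)$ has density
$$
M(u,v)\exp\Big(-\sum_{i,j}w_j(u_i-v_j)_+\Big),\qquad M(u,v)=\sum_{\mathcal T}r^{\deg_{\mathcal T}(0)} .
$$
The last sum is over the *compatible* trees, those for which $v_j<u_i$ whenever $j\in e_i$.

From now on we work on the event $A=\{v_j>0\text{ for all }j\ge1\}$, on which all the $u_i$ are positive as well. Put
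$$
x(s)=\#\{j\ge1:v_j\le s\},\qquad h(s)=x(s)-\#\{i:u_i\le s\}.
$$
Writing $(u_i-v_j)_+=\int\mathbf 1\{v_j\le s<u_i\}\,\mathrm ds$ and using (4.1), we get
$$
\sum_{i,j}w_j(u_i-v_j)_+=\int_0^\infty(r+x)(n-x+h)\,\mathrm ds,
\qquad C_n=\int_0^\infty h\,\mathrm ds. \tag{4.2}
$$

**Step 3: counting the trees.** Give a rooted tree the weight $\prod_iw_{\text{parent}(e_i)}$, where the parent is the endpoint nearer to the root. If the root is $k$, this weight equals $w_k\,r^{\deg(0)-1}$. The compatible rooted trees therefore have total weight $M(u,v)(n+r)/r$.

Now build these rooted trees by inserting the oriented edges in increasing order of $u_i$. Let $(x,h)=(x(u_i-),h(u_i-))$. The edge $e_i$ may use $x+1$ vertices, of total weight $r+x$. These vertices carry all the $x-h$ earlier edges, so they form $h+1$ rooted components. The parent of $e_i$ may be any of these vertices, and its child must be the root of one of the $h$ other components. Every compatible rooted tree arises exactly once in this way. Hence
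$$
M(u,v)=\frac r{n+r}\prod_{i=1}^n\big(r+x(u_i-)\big)\,h(u_i-) \tag{4.3}
$$
if $h$ is everywhere non-negative, and $M(u,v)=0$ otherwise.

**Step 4: the spacings.** The $2n$ numbers $u_i$ and $v_j$, for $i,j\ge1$, cut out $2n$ bounded intervals of $[0,\infty)$. Let $(x_l,h_l)$ be the value of $(x,h)$ on the $l$th interval. Let $t_l$ be the length of that interval multiplied by $r+x_l$. Call $l$ an *up* step if the interval ends at some $v_j$, and a *down* step otherwise.

Each sequence of steps corresponds to $(n!)^2$ orderings of the variables. By (4.2) and (4.3), the joint density on $A$ of the steps and of $(t_l)$ is
$$
(n!)^2\frac r{n+r}\prod_{l\text{ down}}(r+x_l)h_l\ \prod_l\frac{e^{-(n-x_l+h_l)t_l}}{r+x_l}.
$$
Along the up steps, $x_l$ takes each of the values $0,\dots,n-1$ once. So this density equals
$$
p_r\prod_{l\text{ up}}(n-x_l)\prod_{l\text{ down}}h_l\ \prod_le^{-(n-x_l+h_l)t_l},
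\qquad p_r=\prod_{k=1}^n\frac k{k+r}.
$$
Apart from the factor $p_r$, this is the density of the jumps and holding times of the Markov chain $(X,H)$. Thus $\mathbb P(A)=p_r$. Moreover, conditionally on $A$, the cost $C_n=\sum_lh_lt_l/(r+x_l)$ is distributed as
$$
\int_0^\infty\frac{H(s)}{r+X(s)}\,\mathrm ds .
$$
Let $r$ decrease to $0$. The distribution of $C_n$ does not depend on $r$, the probability $p_r$ tends to $1$, and the integral increases to $Z_n$. $\square$

### 4.2. Proof of Theorem 3.1

We first control a typical summand in (2.4). Let $V=nY_J$, where $J$ is uniform on $\{1,\dots,n\}$ and independent of everything else. Note that $\mathbb EV=m_n\ge1$.

**Lemma 4.4.** *For all $v\ge0$, $\mathbb P\{V>v\}\le(1+v)e^{-v}$. That is, $V$ is stochastically dominated by the sum of two independent standard exponential variables.*

*Proof.* Measure time with the clock $\mathrm ds/X(s)$. Suppose that the $i$th individual is alive and $X=j$. In this clock, the next birth occurs at rate $j(n-j)$ and the individual dies at rate $j$.

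Now give independent standard exponential lengths to the edges of the complete graph on $\{0,\dots,n\}$, and explore it by increasing distance from $\{1,\dots,i\}$, as in Janson (1999). When $j$ non-zero vertices have been reached, another one is reached at rate $j(n-j)$, and vertex $0$ is reached at rate $j$. So $Y_i$ is distributed as the distance between $0$ and $\{1,\dots,i\}$.

Let $b(y)$ be the number of vertices within distance $y$ of vertex $0$. Given $b(y)=b$, the non-zero vertices of this ball form a uniform subset of $\{1,\dots,n\}$ of size $b-1$. The expected number of indices $i$ for which $\{1,\dots,i\}$ avoids this subset is $(n+1-b)/b$. Hence
$$
\sum_{i=1}^n\mathbb P\{Y_i>y\}=\mathbb E\,\frac{n+1-b(y)}{b(y)} .
$$

The process $b$ starts at $1$ and increases by one at rate $b(n+1-b)$. For $b\ge2$, the function $\psi(b)=(n+1-b)/(b-1)$ dominates $(n+1-b)/b$ and satisfies
$$
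b(n+1-b)\big(\psi(b+1)-\psi(b)\big)=-n\psi(b).
$$
So the mean of $\psi(b)$, a time $y$ after the first jump, is $(n-1)e^{-ny}$. The first jump occurs at rate $n$. Conditioning on its time gives
$$
\sum_{i=1}^n\mathbb P\{Y_i>y\}\le ne^{-ny}+\int_0^yne^{-ns}(n-1)e^{-n(y-s)}\,\mathrm ds\le n(1+ny)e^{-ny}.\qquad\square
$$

*Proof of Theorem 3.1.* In (2.4), the variable $E_j$ appears in $Y_i$ only if $i\le j$. Its coefficient then lies between $0$ and
$$
\Big(\frac1j-\frac1n\Big)\frac1{n-j}=\frac1{jn}.
$$
Increasing $E_j$ by $a$ therefore increases $nZ_n$ by an amount between $0$ and $a$.

Let $\theta=\lambda/n<1$. The $Y_i$ are independent given $E_1,\dots,E_{n-1}$, so
$$
W:=\ln\mathbb E\big[e^{\theta nZ_n}\mid E_1,\dots,E_{n-1}\big]=\sum_{i=1}^n\ln\mathbb E\big[e^{\theta nY_i}\mid E_1,\dots,E_{n-1}\big].
$$
Taking $l=n$ in (2.4) shows that $W$ is finite. By the previous paragraph, $W$ satisfies the assumption of Proposition 2.5. Jensen's inequality gives $\mathbb EW\le n\ln\mathbb Ee^{\theta V}$. Using Proposition 2.2, we obtain
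$$
\frac1n\ln\mathbb Ee^{\theta n(C_n-m_n)}\le\varphi(\theta)+\ln\mathbb Ee^{\theta V}-\theta m_n . \tag{4.5}
$$

Suppose that $\theta\le0$. Since $V\ge0$, Lemma 4.4 gives
$$
\ln\mathbb Ee^{\theta V}-\theta m_n\le\theta^2\,\mathbb EV^2/2\le3\theta^2 .
$$
The right-hand side of (4.5) is then at most $7\theta^2/2$.

Suppose that $0<\theta<1$. The function $v\mapsto e^{\theta v}-\theta v$ is increasing on $[0,\infty)$, so Lemma 4.4 gives
$$
\mathbb Ee^{\theta V}\le\theta m_n+\kappa,\qquad\kappa=(1-\theta)^{-2}-2\theta\ge1 .
$$
The function $m\mapsto\ln(\theta m+\kappa)-\theta m$ is decreasing, and $m_n\ge1$. Therefore
$$
\begin{aligned}
\ln\mathbb Ee^{\theta V}-\theta m_n&\le\ln\big((1-\theta)^{-2}-\theta\big)-\theta\\
&=2\varphi(\theta)+\theta+\ln\big(1-\theta(1-\theta)^2\big)\le2\varphi(\theta)+2\theta^2 .
\end{aligned}
$$
The right-hand side of (4.5) is at most $3\varphi(\theta)+2\theta^2\le7\theta^2/(2(1-\theta))$. The tail bounds follow by Chernoff's method. $\square$

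Corollary 3.3 is proved in Appendix A.

### 4.3. Proof of Theorem 3.4

Let $\mu_n$ be the empirical distribution of the pairs $(B_i,D_i)$, so that $Z_n=\Phi(\mu_n)$. By Sanov's theorem, $(\mu_n)$ satisfies the large deviation principle in $\mathcal M$ with good rate function $\mathcal K$ (Dembo and Zeitouni, 1998, Section 6.2). Write
$$
x_\mu(s)=\mu\{B\le s\},\qquad h_\mu(s)=\mu\{B\le s<D\},\qquad\tau(\mu)=\inf\{s:x_\mu(s)>0\}.
$$
For $T>0$, let
$$
\Psi_T(\mu)=\int_0^T\Big(\frac{h_\mu}{x_\mu}+\mathbf 1\{x_\mu=0\}\Big)\mathrm ds,
$$
so that $\Psi_T(\mu)\le\Phi(\mu)+\tau(\mu)$.

Weak convergence implies convergence of $x_\mu(s)$ and $h_\mu(s)$ for almost every $s$, and the integrands defining $\Phi$ and $\Psi_T$ lie in $[0,1]$. By Fatou's lemma, $\Phi$ is lower semicontinuous and $\Psi_T$ is upper semicontinuous.

**Step 1: three operations on measures.** Let $\mathcal K(\mu)<\infty$. Since $\mathbb E_Qe^{D/2}<\infty$, the entropy inequality gives $\mathbb E_\mu D<\infty$. Hence $\Phi(\mu)<\infty$. Also $\Phi(\mu)>0$, because $B<D$ almost surely. If $f$ is the Lebesgue density of $\mu$, then $\mathcal K(\mu)=\int f\ln f+\mathbb E_\mu D$.

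*(a) Translation.* Subtracting $\tau(\mu)$ from both coordinates leaves $\Phi$ unchanged and decreases $\mathcal K$ by $\tau(\mu)$.

*(b) Mixing with $Q$.* Assume that $\tau(\mu)=0$. Then $\alpha\mapsto\Phi(\alpha\mu+(1-\alpha)Q)$ is continuous on $[0,1]$, because the integrand is continuous in $\alpha$ and is dominated by $h_\mu/x_\mu+g$. By convexity, these mixtures have entropy at most $\mathcal K(\mu)$.

Since $\Phi(Q)=\zeta(2)$, operations (a) and (b) show that $I$ is monotone on each side of $\zeta(2)$, as claimed. Consequently,
$$
I_-(z):=\inf_{\Phi\le z}\mathcal K=I(z\wedge\zeta(2)),\qquad I_+(z):=\inf_{\Phi\ge z}\mathcal K=I(z\vee\zeta(2)).
$$

*(c) Adding long lives.* Let $a>0$ and $0<\delta<1$. Let $Q_\delta$ be the distribution of $(B,D+a/\delta)$ under $Q$, so that $\mathcal K(Q_\delta)=a/\delta$. The mixture $\nu=(1-\delta)\mu+\delta Q_\delta$ satisfies $\mathcal K(\nu)\le\mathcal K(\mu)+a$. Since $x_\nu\le\min(1,x_\mu+\delta)$,
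$$
\Phi(\nu)\ge\int_0^\infty\frac{(1-\delta)h_\mu}{x_\mu+\delta}\,\mathrm ds+\delta\Big(1+\frac a\delta\Big),
$$
and the right-hand side tends to $\Phi(\mu)+a$ as $\delta\to0$. Thus $I_+(z+a')\le I_+(z)+a$ whenever $0<a'<a$. In other words, the non-decreasing function $I_+$ is $1$-Lipschitz.

Combining (a) and (c), we find that for all $z$, $T$ and $\mu$ of finite entropy,
$$
\mathcal K(\mu)\ge\tau(\mu)+I_+(\Phi(\mu))\ge I_+(\Psi_T(\mu))\ge I_+(z)-\big(z-\Psi_T(\mu)\big)_+ . \tag{4.6}
$$

**Step 2: the lower bound.** Let $\mathcal K(\mu)<\infty$, and draw the pairs from $\mu$ instead of $Q$. Given $X(s)$, the variable $H(s)$ is binomial with success probability $h_\mu(s)/x_\mu(s)$. Hence $\mathbb E_\mu\Phi(\mu_n)\le\Phi(\mu)$. By lower semicontinuity, $\liminf_n\Phi(\mu_n)\ge\Phi(\mu)$ almost surely. Together, these two facts imply that $\Phi(\mu_n)\to\Phi(\mu)$ in $L^1$.

Let $O$ be an open set containing $\Phi(\mu)$, and let $\varepsilon>0$. With $\mu$-probability tending to $1$, we have $\Phi(\mu_n)\in O$ and
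$$
\sum_{i\le n}\ln\frac{\mathrm d\mu}{\mathrm dQ}(B_i,D_i)\le n(\mathcal K(\mu)+\varepsilon).
$$
Changing measure gives $\mathbb P\{Z_n\in O\}\ge(1-o(1))e^{-n(\mathcal K(\mu)+\varepsilon)}$. This is the large deviation lower bound.

**Step 3: the upper bound.** The set $\{\Phi\le z\}$ is closed, so Sanov's theorem gives
$$
\limsup_n\frac1n\ln\mathbb P\{Z_n\le z\}\le-I_-(z).
$$

For the right tail, fix $\theta,\delta\in(0,1)$ and $T>0$. Let $N_T=\#\{i:D_i>T\}$ and $R_T=\int_T^\infty H/X\,\mathrm ds$, so that $Z_n\le\Psi_T(\mu_n)+R_T$. The chain $(X,H)$ makes at most $2N_T$ jumps after time $T$. By (2.3) and the Markov property, the conditional expectation of $e^{\theta nR_T}$ given the history up to time $T$ is at most $(1-\theta)^{-2N_T}$. Hence
$$
\mathbb P\{Z_n\ge z\}\le\mathbb P\{N_T>\delta n\}+(1-\theta)^{-2\delta n}\,\mathbb E\exp\big(-\theta n(z-\Psi_T(\mu_n))_+\big).
$$

The first term is at most $2^n((1+T)e^{-T})^{\delta n}$. In the second, the function $-\theta(z-\Psi_T)_+$ is bounded and upper semicontinuous. By Varadhan's upper bound (Dembo and Zeitouni, 1998, Lemma 4.3.6) and (4.6), the exponential rate of the expectation is at most
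$$
-\inf_\mu\big\{\mathcal K(\mu)+\theta(z-\Psi_T(\mu))_+\big\}\le-\theta I_+(z).
$$
Letting $T\to\infty$, then $\delta\to0$, then $\theta\to1$, we obtain
$$
\limsup_n\frac1n\ln\mathbb P\{Z_n\ge z\}\le-I_+(z).
$$
As $I$ is monotone on each side of $\zeta(2)$, the two tail bounds give the upper bound for every closed set.

**Step 4: the remaining assertions.** The function $I_+$ is continuous. The function $I_-$ is lower semicontinuous, because $\Phi$ is lower semicontinuous and $\mathcal K$ has compact level sets. So $I$ is lower semicontinuous.

Comparing Step 2 with Theorem 3.1 shows that $I(z)>0$ for $z\ne\zeta(2)$, and that $I(z)\to\infty$ as $z\to\infty$. By Step 1, $I$ is infinite on $(-\infty,0]$. Hence $I$ is a good rate function. Dilating $Q$ by a factor $\rho>0$ gives $I(\rho\zeta(2))\le2(\rho-1-\ln\rho)<\infty$.

The last formula of the theorem is Varadhan's lemma (Dembo and Zeitouni, 1998, Theorem 4.3.1), whose moment condition is provided by Theorem 3.1. $\square$

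### 4.4. Proof of Theorem 3.6

We may assume that $n\ge2$. Let $p(s)=1-e^{-s}$, and define
$$
\xi_i(s)=\mathbf 1\{B_i\le s<D_i\}-g(s)\mathbf 1\{B_i\le s\},\qquad S=\sum_{i\le n}\xi_i=H-gX,\qquad\eta_i=\int_0^\infty\frac{\xi_i}{p}\,\mathrm ds .
$$
The $\eta_i$ are independent, identically distributed and centred. They have moments of all orders, since $|\eta_i|\le K(1+D_i+|\ln B_i|)$. Their variance is $\sigma^2$ (Appendix B). As $\int_0^\infty g=\zeta(2)$,
$$
Z_n-\zeta(2)=\frac1n\sum_{i\le n}\eta_i+R,\qquad
R=\int_0^\infty\Big[S\Big(\frac1{X\vee1}-\frac1{np}\Big)-g\mathbf 1\{X=0\}\Big]\mathrm ds .
$$
Let $S'$, $X'$ and $R'$ be obtained by leaving out individual $n$, with the term $1/(np)$ unchanged. We claim that
$$
\|R\|_2\le Kn^{-1},\qquad\|R-R'\|_2\le Kn^{-3/2}. \tag{4.7}
$$

Fix $s$. The variable $X'$ is binomial with parameters $n-1$ and $p$. The standard bound $\mathbb E\prod_{j\le k}(X'+j)^{-1}\le(np)^{-k}$ gives $\mathbb E(X'+1)^{-k}\le k!\,(np)^{-k}$. It follows that
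$$
\mathbb E\Big(\frac1{X'+1}-\frac1{np}\Big)^2\le K(np)^{-3}. \tag{4.8}
$$
Indeed, if $np\le1$, the difference is at most $1/(np)$ in absolute value. If $np>1$, apply the Cauchy–Schwarz inequality together with $\mathbb E(X'+1-np)^4\le K(np)^2$.

Given the indicators $\mathbf 1\{B_i\le s\}$, the $\xi_i$ are independent and centred, with variances $g(1-g)\mathbf 1\{B_i\le s\}$. Using the identity $\mathbb E[Xf(X)]=np\,\mathbb Ef(X'+1)$ and (4.8), we see that the integrand of $R$ has $L^2$ norm at most
$$
\frac Kn\,\frac{\sqrt{g(1-g)}}p+e^{-ns/2}.
$$

The integrand of $R-R'$ is
$$
\mathbf 1\{B_n\le s\}\Big[\xi_n\Big(\frac1{X'+1}-\frac1{np}\Big)+S'\Big(\frac1{X'+1}-\frac1{X'\vee1}\Big)+g\mathbf 1\{X'=0\}\Big].
$$
By (4.8) and the bound on $\mathbb E(X'+1)^{-3}$, its $L^2$ norm is at most
$$
\frac K{n^{3/2}}\,\frac{\sqrt{g(1-g)}}p+\sqrt s\,e^{-(n-1)s/2}.
$$
The function $\sqrt{g(1-g)}/p$ is of order $s^{-1/2}$ near $0$ and decays exponentially at infinity. It is therefore integrable, and Minkowski's inequality gives (4.7).

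Now apply Proposition 2.6 with $W_i=\eta_i/(\sigma\sqrt n)$ and $\Delta=\sqrt nR/\sigma$, where $\Delta_i$ is obtained by leaving out individual $i$. By (4.7) and the Cauchy–Schwarz inequality, each of the three terms is at most $K/\sqrt n$. $\square$

## 5. Small matrices

Proposition 2.2 can be checked by hand in small cases. Given the path of the chain $(X,H)$, the variable $Z_n$ is a sum of independent exponential variables whose means are given by the left-hand side of (2.3).

For $n=2$ there are two paths, each of probability $1/2$, and
$$
\mathbb Ee^{\lambda Z_2}=\tfrac12(1-\lambda/2)^{-2}+\tfrac12(1-\lambda/2)^{-3}.
$$
This corresponds to the survival function $(1+z)^2e^{-2z}$. It agrees with the definition of $C_2$ as the minimum of two independent sums of two exponential variables.

For $n=3$ there are five paths. With $\alpha=(1-\lambda/3)^{-1}$ and $\beta=(1-\lambda/4)^{-1}$, they give
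$$
\mathbb Ee^{\lambda Z_3}=\tfrac16\alpha^2\beta+\tfrac7{18}\alpha^3\beta+\tfrac29\alpha^4\beta+\tfrac29\alpha^5 .
$$
The mean is $49/36$ and the variance is $73/144$, in agreement with the formulae of Parisi and Wästlund.

## Appendix A. Proof of Corollary 3.3

Take the uniform costs to be $U_{ij}=1-e^{-c_{ij}}$. Then $\widetilde C_n\le C_n$, so the right tail is covered by Theorem 3.1. For the left tail, we combine the expansion argument of Talagrand (1995) with Harris's inequality.

Put
$$
a=\frac{10\ln n}{n},\qquad\ell=\lceil\log_2n\rceil,\qquad\varepsilon=2\ell a\le\frac{60\ln^2n}{n}.
$$
If $\varepsilon\ge1$, the left-tail event is empty, because $m_n<2$. We therefore assume that $\varepsilon<1$, which forces $n\ge3$ and $a<1$.

Join row $i$ to column $j$ when $U_{ij}\le a$. Let $G$ be the event that, for every $k$, every set of $k$ rows and every set of $k$ columns has at least $\min(2k,\lfloor n/2\rfloor+1)$ neighbours. A union bound gives
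$$
\mathbb P(G^c)\le2\sum_{k\ge1}n^{3k}e^{-akn/2}=\frac2{n^2-1}\le\frac12 .
$$

Suppose that $G$ holds. Relabel the columns so that the identity is optimal for $(U_{ij})$, and draw an arc $i\to j$ when $U_{ij}\le a$. Fix $i$. More than $n/2$ vertices can be reached from $i$ in exactly $\ell$ steps, and more than $n/2$ vertices can reach $i$ in exactly $\ell$ steps. So $i$ lies on a directed cycle, possibly a loop, of length at most $2\ell$.

Reassigning the rows along this cycle cannot decrease the cost, which forces $U_{ii}\le\varepsilon$. Hence $c_{ii}\le U_{ii}/(1-\varepsilon)$ for every $i$, and $(1-\varepsilon)C_n\le\widetilde C_n$ on $G$.

The events $G$ and $\{\widetilde C_n<z\}$ are both decreasing in the costs. By Harris's inequality,
$$
\mathbb P\{\widetilde C_n<z\}\le2\,\mathbb P\big(G\cap\{\widetilde C_n<z\}\big)\le2\,\mathbb P\{(1-\varepsilon)C_n<z\}.
$$
Choose $z=(1-\varepsilon)(m_n-\sqrt{14t/n})$, which is at least $m_n-\sqrt{14t/n}-2\varepsilon$. By Theorem 3.1, the right-hand side is then at most $2e^{-t}$. $\square$

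## Appendix B. The limiting variance

For $s<s'$, the variable $\xi_1(s)$ is centred and vanishes unless $B_1\le s$. Hence
$$
\mathbb E\,\xi_1(s)\xi_1(s')=(1-g(s))\,Q\{B\le s,\ D>s'\}=(1-g(s))\,se^{-s'}.
$$
We have $\int_s^\infty e^{-s'}/p(s')\,\mathrm ds'=-\ln p(s)$ and $(1-g)/p=1+g'$. An integration by parts then gives
$$
\frac12\operatorname{Var}\eta_1=-\int_0^\infty s(1+g')\ln p\,\mathrm ds
=-\int_0^\infty s\ln p\,\mathrm ds+\int_0^\infty g\ln p\,\mathrm ds+\int_0^\infty g^2\,\mathrm ds .
$$
The first term equals $\zeta(3)$. The second equals $-\frac12\int_0^\infty\ln^2p\,\mathrm ds=-\zeta(3)$. The third equals $2\sum_{k\ge1}(k-1)k^{-3}=2\zeta(2)-2\zeta(3)$. Therefore $\operatorname{Var}\eta_1=4\zeta(2)-4\zeta(3)=\sigma^2$, the constant found by Wästlund (2005). $\square$
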